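\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\lh}{L^2_h}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[Kobayashi--Fuks and Bergman completeness]{Completeness of the Kobayashi--Fuks metric versus Bergman completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 32A36, 32A25; Secondary 32F45, 32Q15}
\keywords{Bergman metric, Kobayashi--Fuks metric, Ricci curvature, completeness}

\begin{abstract}
We answer the questions of Dinew on the completeness of the Kobayashi--Fuks metric. For domains in $\C^n$ on which both metrics are defined, Bergman completeness implies Kobayashi--Fuks completeness if and only if $n=1$. The counterexamples are bounded for $n\ge3$. The converse implication fails for bounded domains in every dimension. We also sharpen Dinew's criterion for completeness and show that his condition is not necessary in any dimension.
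\end{abstract}
\maketitle

Let $\Omega\subset\C^n$ be a domain, $\lh(\Omega)$ its space of square-integrable holomorphic functions, and $K=K_\Omega$ its Bergman kernel on the diagonal. The Bergman metric and the Kobayashi--Fuks metric have the tensors
\[
T_{i\bar j}=\frac{\partial^2\log K}{\partial z_i\partial\bar z_j},\qquad
\tilde T_{i\bar j}=\frac{\partial^2\log (K^{n+1}\det T)}{\partial z_i\partial\bar z_j}=(n+1)T_{i\bar j}-Ric_{i\bar j}.
\]
We call $\Omega$ \emph{admissible} if $K>0$ and both tensors are positive definite. Bounded domains are admissible \cite{Ko}. The lengths of a vector $X$ at $z$ are denoted by $\beta_\Omega(z,X)$ and $\tilde\beta_\Omega(z,X)$. Curves are locally piecewise $\mathcal C^1$ and parametrized by $[1,\infty)$. A curve is \emph{divergent} if it eventually leaves every compact set. A metric is complete if and only if all divergent curves have infinite length.

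Dinew \cite{Di} found a sufficient condition for the completeness of $\tilde T$. He verified it in bounded hyperconvex domains, which were known to be Bergman complete \cite{BP,Her}. He asked whether one of the two metrics can be complete while the other is not, and whether his condition is necessary. Later work on $\tilde T$ includes localization near peak points and boundary asymptotics in strongly pseudoconvex and $h$-extendible domains \cite{BK,Ka,Bh}. To our knowledge Dinew's questions have remained open. We answer both of them.

\section{Criteria for completeness and statement of the results}

Let $\Omega$ be bounded. B\l ocki's version \cite{Bl05} of the Kobayashi criterion \cite{Ko} says that $T$ is complete if at every $p\in\partial\Omega$
\begin{equation}\label{B}
\limsup_{z\to p}\frac{|f(z)|^2}{K(z)}<\|f\|^2\qquad\text{for all } f\in\lh(\Omega)\setminus\{0\}.
\end{equation}
For linearly independent $f_0,\dots,f_n\in\lh(\Omega)$ put
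\[
Q(z;f_0,\dots,f_n)=\frac{|\det(\partial_if_j(z))_{i,j=0}^n|^2}{K(z)^{n+1}\det T(z)\,\det(\langle f_i,f_j\rangle)_{i,j=0}^n},
\]
where $\partial_0f=f$ and $\partial_i=\partial/\partial z_i$ for $i\geq1$. This quantity depends only on the span of the $f_j$.

\begin{theorem}[Dinew]\label{dinew}
Let $\Omega\subset\C^n$ be a bounded domain. If
\begin{equation}\label{D}
\limsup_{z\to p}Q(z;f_0,\dots,f_n)<1
\end{equation}
for all $p\in\partial\Omega$ and all linearly independent $f_0,\dots,f_n\in\lh(\Omega)$, then $\tilde T$ is complete.
\end{theorem}

Let $E_p$ be the orthogonal complement of $\sum_j(z_j-p_j)\lh(\Omega)$ in $\lh(\Omega)$. At points where the Bergman metric is complete, only functions from $E_p$ have to be tested.

\begin{theorem}\label{crit}
Let $\Omega\subset\C^n$ be a bounded domain. Then $\tilde T$ is complete if every $p\in\partial\Omega$ satisfies one of the following conditions:
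\begin{enumerate}
\item[(i)] \eqref{D} holds for all linearly independent $f_0,\dots,f_n\in\lh(\Omega)$;
\item[(ii)] every curve tending to $p$ has infinite Bergman length, and \eqref{D} holds for all linearly independent $f_0,\dots,f_n\in E_p$.
\end{enumerate}
Moreover, \eqref{B} implies {\rm(i)}.
\end{theorem}

Thus the criteria of Kobayashi and B\l ocki give the completeness of $\tilde T$ as well. So does Bergman completeness alone, provided that $\dim E_p\le n$ for all $p$. Our main result compares the two notions of completeness without any such assumption.

\begin{theorem}\label{main}
{\rm(a)} If $\Omega\subset\C$ is admissible and $T$ is complete, then $\tilde T$ is complete.

{\rm(b)} For every $n\ge2$ there is an admissible domain in $\C^n$ on which $T$ is complete and $\tilde T$ is not. For $n\ge3$ it is bounded. For $n=2$ it has a bounded injective holomorphic immersion into $\C^3$.

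{\rm(c)} For every $n\ge1$ there is a bounded domain in $\C^n$ on which $\tilde T$ is complete and $T$ is not.
\end{theorem}

\begin{theorem}\label{notnec}
For every $n\ge1$ there is a bounded domain in $\C^n$ on which both metrics are complete and the hypothesis of Theorem \ref{dinew} fails.
\end{theorem}

We do not decide whether the domain in Theorem \ref{main}(b) can be bounded when $n=2$.

All the examples come from one construction, Theorem \ref{constr}. Starting from a domain and a curve in it, we remove many thin holes so that the completeness of each metric depends only on the length of that curve. The idea of placing many small holes along circles is due to Zwonek \cite{Zw}, who used it to show that the Kobayashi criterion is not necessary for Bergman completeness.

\section{Functionals and projections in the dual Hilbert space}

Let $D^s_z$ be the space of functionals $\Lambda f=\sum_{|\alpha|\le s}c_\alpha\partial^\alpha f(z)$. We write $\delta_z$ for evaluation at $z$, and $\Lambda\partial_X$ for $f\mapsto\Lambda(\sum X_j\partial_jf)$. For an open set $\Omega\ni z$ let $\|\Lambda\|_\Omega$ be the norm of $\Lambda$ in $\lh(\Omega)'$. It depends only on the component containing $z$, and
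\begin{equation}\label{mono}
\|\Lambda\|_G\le\|\Lambda\|_\Omega\qquad\text{if }\Omega\subset G.
\end{equation}
Let $P^s(z)$ be the orthogonal projection of $\lh(\Omega)'$ onto the image of $D^s_z$. To treat the two metrics together, we put $\beta^0=\beta$ and $\beta^1=\tilde\beta$.

\begin{lemma}\label{formula}
Let $s\in\{0,1\}$, and suppose that $\|\cdot\|_\Omega$ is a norm on $D^s_z$, with orthonormal basis $(\Lambda_i)$. Then $P^s$ is smooth near $z$ and
\begin{equation}\label{HS}
\beta^s(z,X)^2=\sum_i\dist(\Lambda_i\partial_X,D^s_z)^2 .
\end{equation}
The derivative of $P^s$ along a curve passing through $z$ with velocity $X$ has Hilbert--Schmidt norm $\sqrt2\,\beta^s(z,X)$.
\end{lemma}

\begin{proof}
Following \cite{Ko} and \cite{Di}, put $\omega(z)=\delta_z$ if $s=0$, and $\omega(z)=\delta_z\wedge\delta_z\partial_1\wedge\dots\wedge\delta_z\partial_n$ if $s=1$. Then $\omega$ is holomorphic, and the Gram determinant $\|\omega\|^2$ equals $K$ or $K^{n+1}\det T$, respectively. Hence
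\[
\beta^s(z,X)=\dist(\partial_X\omega,\C\omega)/\|\omega\|.
\]
Extend the $\Lambda_i$ to nearby points, keeping their coefficients constant. They form a holomorphic frame, so $P=P^s$ is smooth. Their exterior product is a constant multiple of $\omega$. The part of its derivative orthogonal to $\omega$ is the sum of the products in which one factor $\Lambda_i$ is replaced by $(1-P)(\Lambda_i\partial_X)$. These products are mutually orthogonal, which gives \eqref{HS}.

Differentiating $P\Lambda_i=\Lambda_i$ we get $P'\Lambda_i=(1-P)(\Lambda_i\partial_X)$. So $P'P$ has Hilbert--Schmidt norm $\beta^s(z,X)$. Finally, $P'=P'P+(P'P)^*$, and the two summands are orthogonal.
\end{proof}

For $s=1$, \eqref{HS} is a dual form of an extremal formula from \cite{KY,BK}. A comparison similar to the next one also appears in \cite{BK}.

\begin{lemma}\label{compare}
Let $\Omega$ be a subdomain of an admissible domain $G$. Then $\Omega$ is admissible. If $\|\cdot\|_\Omega\le C\|\cdot\|_G$ on $D_z^s$, then $\beta^s_G\le C\beta^s_\Omega$ at $z$. If this inequality holds on $D^{s+1}_z$, then also $\beta^s_\Omega\le C\beta^s_G$ at $z$.
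\end{lemma}

\begin{proof}
By \eqref{HS}, $\beta^s(z,X)$ is the Hilbert--Schmidt norm of a linear map $D^s_z\to D_z^{s+1}/D^s_z$ which does not depend on the domain. It increases with the seminorm of the target and decreases with the norm of the source. Both inequalities now follow from \eqref{mono}. The first of them gives admissibility, since $D^s_z$ is finite dimensional.
\end{proof}

In the rest of this section $\Omega$ is admissible. For $h\in H^\infty(\Omega)$ define an operator on $\lh(\Omega)'$ by $(M_h\Lambda)f=\Lambda(hf)$. Then $\|M_h\|\le\|h\|_\infty$, and
\begin{equation}\label{leib}
(M_h-h(z))\delta_z=0,\qquad (M_h-h(z))(\delta_z\partial_X)=\partial_Xh(z)\,\delta_z.
\end{equation}
If $r$ is the rank of $P^s$, it follows that $\tr(M_hP^s(z))=rh(z)$. The derivative of $P^s$ has rank at most $2r$, so Lemma \ref{formula} yields
\begin{equation}\label{cara}
|\partial_Xh(z)|\le2\|h\|_\infty\,\beta^s(z,X).
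\end{equation}
Inequalities of this kind are classical, see \cite{Ha,Bu}. By \eqref{cara}, every $h\in H^\infty(\Omega)$ has a limit along a curve of finite $\beta^s$-length. Composing with automorphisms of the unit disc $\Delta$, we also see that such a curve is bounded for the Carath\'eodory distance. By Lemma \ref{formula}, $P^s$ converges in norm along it to a projection of the same rank.

\begin{lemma}\label{dich}
Let $\gamma$ be a curve of finite $\tilde\beta$-length, let $h\in H^\infty(\Omega)$, and let $P$ and $h_\infty$ be the limits of $P^1$ and $h$ along $\gamma$. If $(M_h-h_\infty)P\ne0$, then $\gamma$ has finite Bergman length.
\end{lemma}

\begin{proof}
Choose $\Lambda$ with $(M_h-h_\infty)P\Lambda\neq0$ and put
\[
v(t)=\big(M_h-h(\gamma(t))\big)P^1(\gamma(t))\Lambda .
\]
By Lemma \ref{formula} and \eqref{cara}, $\|v'\|$ is integrable. For large $t$ the norm $\|v(t)\|$ is bounded away from zero, and $v(t)$ spans $\C\delta_{\gamma(t)}$ by \eqref{leib}. Therefore $\beta(\gamma,\gamma')=\dist(v',\C v)/\|v\|$ is integrable.
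\end{proof}

\section{The construction}

We use the Donnelly--Fefferman estimate \cite{DF} in the following form (see \cite{Be,Bl05,Bl14}). Let $G\subset\C^n$ be open and pseudoconvex, and let $\varphi,\psi$ be plurisubharmonic on $G$, with $\psi$ smooth and negative. If the form $a\,\bar\partial\log(-\psi)$ is $\bar\partial$-closed and $\int_G|a|^2e^{-\varphi}<\infty$, then it equals $\bar\partial u$ for some $u$ with $\int_G|u|^2e^{-\varphi}\le C\int_G|a|^2e^{-\varphi}$. Here $C$ is an absolute constant.

We combine it with a standard logarithmic cut-off (compare \cite{Ch,Bl05}). Fix a smooth $\rho:\mathbb R\to[0,1]$, equal to $1$ on $(-\infty,2/3]$ and to $0$ on $[3/4,\infty)$, and put $\rho(\infty)=0$.

\begin{lemma}\label{cut}
Let $G$ be open and pseudoconvex, and let $\varphi,\psi$ be plurisubharmonic on $G$. Assume that $\psi:G\to[-\infty,0)$ is continuous, and smooth where it is finite. For $b\ge e$ put
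\[
\chi_b=\rho\Big(\frac{\log(-\psi)}{\log b}\Big),\qquad A=\{-b<\psi<-\sqrt b\}.
\]
If $f\in\mathcal O(A)$ and $\int_A|f|^2e^{-\varphi}<\infty$, then $\bar\partial u=f\bar\partial\chi_b$ has a solution on $G$ with
\[
\int_G|u|^2e^{-\varphi}\le\frac{C_0^2}{\log^2b}\int_A|f|^2e^{-\varphi},
\]
where $C_0$ is an absolute constant.
\end{lemma}

\begin{proof}
The form $f\bar\partial\chi_b$ is smooth, closed and supported in $A$. It equals $a\,\bar\partial\log(-\psi)$ with $|a|\le\|\rho'\|_\infty|f|/\log b$. Apply the estimate above with $\kappa\circ\psi$ in place of $\psi$, where $\kappa$ is smooth, convex and nondecreasing, constant near $-\infty$, and equal to the identity on $[-b,0]$.
\end{proof}

The first application is a known density property of plane domains, which goes back to Hedberg \cite{He}.

\begin{lemma}\label{hed}
If $\Omega\subset\C$ is a bounded domain and $p\in\partial\Omega$, then $\dim E_p\le1$.
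\end{lemma}

\begin{proof}
Let $f\in\lh(\Omega)$. Use Lemma \ref{cut} with $\varphi=0$, $\psi=\log(|z-p|/R)$ for a fixed large $R$, and $G=\Omega\cup\{\psi<-b\}$. The functions $F=\chi_bf-u$ are holomorphic near $p$ and tend to $f$ in $\lh(\Omega)$ as $b\to\infty$. Since $F-F(p)\in(z-p)\lh(\Omega)$, the space $\C+(z-p)\lh(\Omega)$ is dense.
\end{proof}

By a \emph{model} we mean a triple $(G,\Phi,\gamma)$ with the following properties.
\begin{itemize}
\item $G\subset\C^n$ is an admissible pseudoconvex domain.
\item $\Phi:G\to\C^d$ is a bounded injective holomorphic immersion with rational components, and $\Phi_1$ has no zeros.
\item The sets $B_R\cap\{|\Phi_1|\ge r\}$, $R,r>0$, are compact. Here $B_R$ is the closed Carath\'eodory ball of $G$ with radius $R$ and a fixed centre.
\item $\gamma:[1,\infty)\to G$ is a smooth injective immersion, and $\Phi(\gamma(t))\to0$.
\end{itemize}

\begin{theorem}\label{constr}
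For every model there is a domain $\Omega$, with $\gamma\subset\Omega\subset G$, such that for $s=0,1$ the metric $\beta^s_\Omega$ is complete if and only if $\gamma$ has infinite $\beta_G^s$-length.
\end{theorem}

\begin{proof}
\emph{Step 1: a neighbourhood of $\gamma$.} We choose an open set $W$, with $\gamma\subset W\subset G$, such that for $s=0,1$:
\begin{itemize}
\item[$(*)$] if $\gamma$ has infinite $\beta^s_G$-length, then so does every curve in $W$ along which $\Phi_1\to0$.
\end{itemize}
Suppose that $\gamma$ has infinite $\beta^s_G$-length. It is properly embedded. Prolong it slightly past its initial point, and take a tubular neighbourhood with normal projection $\pi$ for the metric $\beta^s_G$. Let $\tau(z)$ be the arc length parameter of $\pi(z)$. Since $|d\tau|=1$ on $\gamma$, we can shrink the neighbourhood so that $|d\tau|<2$ and $|\Phi_1\circ\pi|<2|\Phi_1|$ in it. If $\Phi_1\to0$ along a curve in this neighbourhood, then $\tau\to\infty$, so the curve has infinite length. Let $W$ be the intersection of the neighbourhoods obtained for the relevant $s$, or $W=G$ if there is no such $s$.

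\emph{Step 2: tubes missing $\gamma$.} Let $q\in G\setminus\gamma$. The compact set $\Gamma=\Phi(\gamma)\cup\{0\}$ does not contain $\Phi(q)$. The linear forms on $\C^d$ which vanish somewhere on $\Gamma-\Phi(q)$ fill a smooth family of complex hyperplanes with one real parameter, and one more hyperplane. So they form a null set. Take a form $\lambda$ outside this set and close to the first coordinate, and put $L=c\,\lambda(\Phi-\Phi(q))$ with $c$ large. Then $L(q)=0$, $|L|>3$ on $\gamma$, and
\[
|\Phi_1-\Phi_1(q)|\le\tfrac12|\Phi_1(q)|\quad\text{on }\{|L|\le3\}.
\]
By Sard's theorem we can choose $c$ so that also $dL\ne0$ on $\{|L|=1\}$.

For each $k\geq 1$ cover the compact set
\[
Y_k=\{z\in B_k\setminus W:2^{-k-1}\le|\Phi_1(z)|\le2^{-k}\}
\]
by finitely many such sets $\{|L|<1\}$ with $q\in Y_k$. If $Y_k$ is empty, take one function $L$ for some $q\notin\gamma$ with $|\Phi_1(q)|\le2^{-k}$. List all these functions as $L_1,L_2,\dots$, and put $U_m=\{|L_m|\le3\}$ and $\mu_m=\sup_G|L_m|>3$. Then
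\begin{equation}\label{tubes}
U_m\cap\gamma=\emptyset,\qquad\inf_{U_m}|\Phi_1|>0,\qquad \lim_{m\to\infty}\sup_{U_m}|\Phi_1|=0.
\end{equation}
In particular the family $(U_m)$ is locally finite in $G$, and the sets $S_m=B_m\cap\{|L_m|=1\}$ are compact.

\emph{Step 3: the holes.} For an integer $N=N_m\ge2$ put $\varepsilon_m=\exp(-N^{3/2})$ and
\[
Z_m=\{|L_m^N-1|\le\varepsilon_m\}\subset U_m,\qquad
\psi_m=2^{-m}\Big(\frac{\log|L_m^N-1|}{N\log(2\mu_m)}-1\Big).
\]
The function $\psi_m$ is negative and plurisubharmonic on $G$, and
\begin{equation}\label{psi}
\psi_m\ge-2^{-m}\ \text{ if }|L_m|\ge2,\qquad
\psi_m\le-b_m:=-\frac{2^{-m}\sqrt N}{\log(2\mu_m)}\ \text{ on }Z_m.
\end{equation}
We fix $N$ so large that
\begin{equation}\label{choice}
b_m\ge e^m,\qquad C_0(2\mu_m)^3/\log b_m\le2^{-m},
\end{equation}
and
\begin{equation}\label{wall}
K_{G\setminus Z_m}\ge mK_G\quad\text{on }S_m\setminus Z_m.
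\end{equation}

Let us check that \eqref{wall} can be achieved. The constants in this paragraph do not depend on $N$. Consider the finitely many maps $(L_m,\Phi_{i_2},\dots,\Phi_{i_n})$. Since $dL_m\neq0$ on $S_m$ and $\Phi$ is an immersion, at each $z\in S_m\setminus Z_m$ one of them has Jacobian $J$ with $|J(z)|\ge c>0$. Choose a root of unity $a$, $a^N=1$, with $|L_m(z)-a|\le\pi/N$, and put $f=J/(L_m-a)$. Then $|f(z)|\ge cN/\pi$. Outside $Z_m$ we have $|L_m-a|>\varepsilon_m/(2N)$. The chosen map is bounded and rational, and its generic fibres have bounded cardinality. A change of variables therefore gives
\[
\int_{G\setminus Z_m}|f|^2\le C\int_{\varepsilon_m/(2N)<|\zeta|<2\mu_m}|\zeta|^{-2}\le C'N^{3/2}.
\]
Thus $K_{G\setminus Z_m}\ge c'\sqrt N$ on $S_m\setminus Z_m$, whereas $K_G$ is bounded on $S_m$.

Put $G_0=G$ and $G_m=G_{m-1}\setminus Z_m$. These open sets are pseudoconvex, because $G_m$ is the preimage of an open subset of $\C$ under $L_m|_{G_{m-1}}$. By \eqref{tubes}, $G_\infty=\bigcap G_m$ is open and contains $\gamma$. Let $\Omega$ be its component containing $\gamma$.

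\emph{Step 4: the effect of the holes on $\gamma$.} We claim that
\begin{equation}\label{one}
\|\Lambda\|_{G_m}\le(1+2^{-m})\|\Lambda\|_{G_{m-1}},\qquad z\in G_m\setminus U_m,\ \Lambda\in D^2_z.
\end{equation}
Given $f\in\lh(G_m)$, apply Lemma \ref{cut} on $G_{m-1}$ with $\psi_m$, $b_m$ and $\varphi=6\log|L_m-L_m(z)|$. By \eqref{psi}, $F=\chi_{b_m}f-u$ is holomorphic on $G_{m-1}$, and $e^{-\varphi}\le1$ on $A$. Everywhere $e^{-\varphi}\ge(2\mu_m)^{-6}$. So $\|F\|\le(1+2^{-m})\|f\|$ by \eqref{choice}. Near $z$ we have $\chi_{b_m}=1$, and $u$ is holomorphic and divisible by $(L_m-L_m(z))^3$. Hence $\Lambda F=\Lambda f$, and \eqref{one} follows.

Next put $\psi=\sum\psi_m$. Locally all but finitely many terms are pluriharmonic, with $|\psi_m|\le 2^{-m}$. Thus $\psi$ satisfies the assumptions of Lemma \ref{cut} and is finite on $G_\infty$. By \eqref{psi} and \eqref{choice},
\[
G_m\cap\{\psi>-e^m\}\subset G_\infty .
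\]
Extend $f\in\lh(\Omega)$ by zero to $G_\infty$, and use Lemma \ref{cut} on $G_m$ with $\psi$, $b=e^m$ and $\varphi=0$. We obtain functions $F_m=\chi_bf-u\in\lh(G_m)$ with $\|F_m\|\le(1+C_0/m)\|f\|$ and $F_m\to f$ in $\lh(\Omega)$. Consequently
\begin{equation}\label{dense}
\bigcup_m\lh(G_m)|_\Omega\ \text{ is dense in }\lh(\Omega),
\end{equation}
and $\|\Lambda\|_{G_m}\to\|\Lambda\|_\Omega$ for $\Lambda\in D^2_z$, $z\in\Omega$. Now \eqref{one} gives
\begin{equation}\label{ongamma}
\|\Lambda\|_\Omega\le \exp(2^{-m})\|\Lambda\|_{G_m},\qquad z\in\gamma,\ \Lambda\in D^2_z,\ m\ge0.
\end{equation}
By Lemma \ref{compare}, $\beta^s_\Omega\le e\beta^s_G$ on $\gamma$. So $\beta^s_\Omega$ is incomplete if $\gamma$ has finite $\beta^s_G$-length.

\emph{Step 5: other curves.} Conversely, let $\eta$ be a divergent curve in $\Omega$ of finite $\beta^s_\Omega$-length. By \eqref{cara} it lies in some $B_R$, and $\Phi_1$ has a limit along it. If this limit were not zero, $\eta$ would stay in a compact subset of $G$ and accumulate at a point of $G\cap\partial\Omega$. Such a point lies in some $Z_m$. The function $\varepsilon_m/(L_m^{N_m}-1)$ maps $\Omega$ to $\Delta$, and its modulus tends to $1$ at that point. This is impossible, because $\eta$ is bounded for the Carath\'eodory distance of $\Omega$. Hence $\Phi_1(\eta(t))\to0$, and $\eta$ eventually leaves each $U_m$.

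The projections $P^s(\eta(t))$ converge in norm to a projection $P$ of finite rank. By \eqref{dense} there are $m_0$ and finitely many $g_i\in\lh(G_{m_0})$ such that no non-zero functional in the range of $P$ annihilates all $g_i$. Using the norm convergence and then \eqref{one}, we get for all large $t$ and all $\Lambda\in D^s_{\eta(t)}$
\begin{equation}\label{tail}
\|\Lambda\|_\Omega\le C\max_i|\Lambda g_i|\le C'\|\Lambda\|_{G_{m_0}}\le eC'\|\Lambda\|_G .
\end{equation}
In particular $K_\Omega/K_G$ is bounded on $\eta$.

Suppose that $\eta$ is outside $W$ at arbitrarily large times. Then it meets $Y_k$ for infinitely many $k$, and so it meets $\{|L_m|<1\}$ for infinitely many $m\ge R$. As it later leaves $U_m$, it meets $S_m$ for these $m$. At such a point $K_\Omega/K_G\ge m$ by \eqref{wall}, which is a contradiction.

Thus a tail of $\eta$ lies in $W$. It has finite $\beta^s_G$-length by \eqref{tail} and Lemma \ref{compare}. By $(*)$, $\gamma$ has finite $\beta^s_G$-length too.
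\end{proof}

\section{Proofs of the theorems and an open problem}

We begin with an observation. If $f_0,\dots,f_n$ are orthonormal and $\Lambda_0,\dots,\Lambda_n$ is an orthonormal basis of $D^1_z$, then
\begin{equation}\label{Q}
Q(z;f_0,\dots,f_n)=|\det(\Lambda_if_j)|^2.
\end{equation}
Suppose that $P^1(\gamma(t))\to P$ in norm along a curve $\gamma$. Choose an orthonormal basis of the range of $P$, and let $f_0,\dots,f_n$ be its Riesz representatives. This basis is a limit of orthonormal bases of $D^1_{\gamma(t)}$. Hence
\begin{equation}\label{Q1}
Q(\gamma(t);f_0,\dots,f_n)\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{crit}]
Let $\gamma$ be a divergent curve of finite $\tilde\beta$-length. By \eqref{cara} it tends to a point $p\in\partial\Omega$. Take $P$ and $f_0,\dots,f_n$ as above. By \eqref{Q1}, (i) fails at $p$. If $\gamma$ has infinite Bergman length, then Lemma \ref{dich} gives $(M_{z_j}-p_j)P=0$ for all $j$. This means that $f_0,\dots,f_n\in E_p$. So (ii) fails at $p$ as well, which proves the first assertion.

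For the second one, let $f_0,\dots,f_n$ be any orthonormal functions and take $\Lambda_0=\delta_z/\|\delta_z\|$ in \eqref{Q}. The inequalities of Hadamard and Bessel give
\[
Q(z;f_0,\dots,f_n)\le\sum_j|f_j(z)|^2/K(z)\le1.
\]
If $Q\to1$ along a sequence $z_k\to p$, then a subsequence of the vectors $(f_j(z_k)/\sqrt{K(z_k)})_j$ tends to a unit vector $(c_j)$. The function $\sum\bar c_jf_j$ then violates \eqref{B}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(a)}]
We show that a divergent curve $\gamma$ of finite $\tilde\beta$-length has finite Bergman length. If $\Omega$ is bounded, then $\gamma$ tends to a boundary point $p$. The limit projection $P$ has rank $2$, while $\dim E_p\le1$ by Lemma \ref{hed}. Hence
\begin{equation}\label{nonzero}
(M_z-p)P\neq0,
\end{equation}
and Lemma \ref{dich} applies.

The general case follows by localization. Both metrics are biholomorphically invariant, so after a M\"obius transformation we may assume that $\Omega\subset\C$ and that $\gamma$ accumulates at $0\in\partial\Omega$. Since $\lh(\Omega)\ne\{0\}$, the set $\C\setminus(\Omega\cup\{0\})$ contains a non-polar compact set. So $\Omega\cup\{0\}$ lies in a domain $D$ which has a Green function $g<0$. Take a disc $V\Subset D$ centred at $0$, and $b\geq e$ such that $g(\zeta,z)>-\sqrt b$ for $\zeta\in D\setminus V$ and $z\in\frac12V$.

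For $z\in\Omega\cap\frac12V$ and $f\in\lh(\Omega\cap V)$, apply Lemma \ref{cut} on $\Omega$ with $\psi=g(\cdot,z)$ and $\varphi=6\psi$. The function $(1-\chi_b)f+u\in\lh(\Omega)$ has the same $2$-jet at $z$ as $f$. Its norm is at most $C\|f\|$, with $C$ independent of $z$. By Lemma \ref{compare}, both metrics of $\Omega$ are comparable on $\Omega\cap\frac12V$ with those of the components of $\Omega\cap V$. In particular, by \eqref{cara}, $\tilde\beta_\Omega$ dominates a multiple of the Euclidean metric there, so $\gamma(t)\to0$. It remains to apply the bounded case to the component of $\Omega\cap V$ which contains a tail of $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(b)}]
By Theorem \ref{constr} it suffices to find models in which $\gamma$ has infinite $\beta_G$-length and finite $\tilde\beta_G$-length.

\emph{The case $n\ge3$.} Let $e_1,\dots,e_n$ be the standard basis of $\mathbb R^n$, and put
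\[
\lambda_1=e_1,\quad\lambda_2=e_1+3e_2,\quad\lambda_j=2e_j\ \ (j\ge3),\qquad w=\sum_j\lambda_j=(2,3,2,\dots,2).
\]
The vectors $v_j=\lambda_j+w/4$ are linearly independent and have positive rational coordinates. Define
\[
G=\Big\{z\in(\C\setminus\{0\})^n:-(\log|z_1|,\dots,\log|z_n|)=\sum_j x_jv_j\ \text{ with all }x_j>0\Big\}.
\]
This is a pseudoconvex Reinhardt domain contained in $\Delta^n$. For each $j$, a positive power of $e^{-x_j}$ is the modulus of a Laurent monomial. Hence the $x_j$ are bounded away from $0$ on $B_R$. They are bounded above on $\{|z_1|\ge r\}$. Since $w$ is a positive multiple of $\sum v_j$, we get a model with $\Phi(z)=z$ and
\[
\gamma(t)=(e^{t\xi_1},\dots,e^{t\xi_n}),\qquad\xi=-w+ie_1.
\]

Integration in logarithmic coordinates shows that $\lh(G)$ has the orthogonal basis $z^\alpha/(z_1\cdots z_n)$, $\alpha\in\mathcal A$, where
\[
\mathcal A=\{\alpha\in\mathbb Z^n:v_j\cdot\alpha>0\text{ for all }j\}.
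\]
We have $w\cdot\alpha>0$ on $\mathcal A$. If $\alpha\in\mathcal A$ and $w\cdot\alpha\le3$, then the integers $\lambda_j\cdot\alpha$ exceed $-3/4$, so they are non-negative. Their sum is at most $3$, the first two are congruent modulo $3$, and the others are even. Hence the elements of $\mathcal A$ with $w\cdot\alpha\le3$ are exactly
\begin{equation}\label{low}
e_1,e_3,\dots,e_n\quad(w\cdot\alpha=2),\qquad e_2,\ 3e_1-e_2\quad(w\cdot\alpha=3).
\end{equation}
These $n+1$ points are affinely independent. By the Cauchy--Binet formula,
\[
|z_1\cdots z_n|^2K=\sum_{\alpha\in\mathcal A}c_\alpha|z^\alpha|^2,\qquad
|z_1\cdots z_n|^{2n+4}K^{n+1}\det T=\sum_Ic_I|z^{\alpha_I}|^2 .
\]
Here $I$ runs over the affinely independent $(n+1)$-element subsets of $\mathcal A$, $\alpha_I$ is the sum of the elements of $I$, and all coefficients are positive.

Let $S=\sum a_\nu|z^\nu|^2$ be either series. The Levi form of $\log S$ at $\gamma(t)$ in the direction $\gamma'(t)$ is the variance of $\nu\cdot\xi$ for the probability weights proportional to $a_\nu e^{-2t\,w\cdot\nu}$. The numbers $w\cdot\nu$ are integers, and $\sum a_\nu(1+|\nu|^2)e^{-2w\cdot\nu}<\infty$ because $S$ converges near $\gamma(1)$. So, up to an error $O(e^{-2t})$, the variance can be computed using only the terms which minimize $w\cdot\nu$.

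In the first series these terms are $e_1,e_3,\dots,e_n$. As $e_1\cdot\xi\ne e_3\cdot\xi$, the speed $\beta_G(\gamma,\gamma')$ has a positive limit. In the second series the minimum is attained only by the set \eqref{low}. Hence $\tilde\beta_G(\gamma,\gamma')=O(e^{-t})$, as required.

\emph{The case $n=2$.} In coordinates $(x,y)\in\C^2$ put $q=x^4-1$, $h=y^2q$, and
\[
\hat G=\{|h|<1,\ |x^2h|<1\},\qquad G=\hat G\setminus\{h=0\},\qquad\Phi=(y^3q^2,h,xh).
\]
Both domains are pseudoconvex, and $\lh(G)=\lh(\hat G)$. A holomorphic function on $\hat G$ has the form $f=\sum_{k\ge0}g_k(x)y^k$ with entire $g_k$, and
\[
\|f\|^2=\sum_{k\ge0}\frac{\pi}{k+1}\int_\C\frac{|g_k|^2}{\big(|q|\max(1,|x|^2)\big)^{k+1}}.
\]
The term $k=0$ is finite exactly when $g_0$ is a polynomial of degree at most $1$. The term $k=1$ is finite exactly when $g_1$ has degree at most $4$ and vanishes at the zeros of $q$, that is, when $g_1\in\C q$. Thus
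\begin{equation}\label{split}
\lh(G)=\operatorname{span}(1,x,yq)\oplus H_2,\qquad H_2=\{f\in\lh(G):g_0=g_1=0\}.
\end{equation}

The map $\Phi$ is bounded, since $|\Phi_1|^2=|h|^3|q|\le2|h|$. It is an injective immersion on $G$, since $x=\Phi_3/\Phi_2$ and $y=\Phi_1/(q\Phi_2)$. Polynomials in $\Phi$ belong to $\lh(G)$ and realize all $2$-jets, so $G$ is admissible by \eqref{HS}. On $B_R$ both $|h|$ and $|x^2h|$ stay away from $1$. On $\{|\Phi_1|\ge r\}$ we have $|h|\ge r^2/2$ and $|q|\ge r^2$, so $x$ and $y$ are bounded there. We therefore get a model with
\[
\gamma(t)=(e^{it}/2,\,e^{-t}).
\]

This curve winds towards the circle $\Sigma=\{|x|=1/2,\ y=0\}\subset\hat G$. Near $\Sigma$ the functions $1,x,yq$ realize all $1$-jets. So the Bergman metric of $\hat G$ is positive definite there, and $P^1$ is smooth. In particular $\gamma$ has infinite Bergman length. By \eqref{split}, at every point of $\Sigma$ the range of $P^1$ is the annihilator of $H_2$. Thus $P^1$ is constant on $\Sigma$, and its derivative with respect to $\arg x$ is $O(|y|)$ on $\{|x|=1/2\}$. By Lemma \ref{formula}, $\tilde\beta_G(\gamma,\gamma')=O(e^{-t})$.
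\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(c)}]
Let first $n=1$. For $k\ge4$ put $a_k=2^{-k}+i4^{-k}$ and $r_k=\exp(-64^k)$, and let
\[
G=\Delta\setminus\Big(\{0\}\cup\bigcup_{k\ge4}\{|z-a_k|\le r_k\}\Big),\qquad\Phi(z)=z,\qquad\gamma(t)=2^{-t}.
\]
The functions $z$ and $r_k/(z-a_k)$ show that this is a model.

Let $f\in\lh(G)$ with $\|f\|\le1$. Let $f_k=\sum_{j\ge1}c_{kj}(z-a_k)^{-j}$ be its principal part in the annulus $\{r_k<|z-a_k|<2^{-k-3}\}\subset G$. By orthogonality, $|c_{k1}|\le C8^{-k}$ and $|c_{kj}|\le C(2r_k)^{j-1}$ for $j\geq2$. For real $x$ we have $|x-a_k|\ge4^{-k}$, and hence
\[
|f_k(x)|\le C2^{-k},\qquad|f'_k(x)|\le C8^{-k}|x-a_k|^{-2}.
\]
On the circles $|z|=\frac34 2^{-j}$ the mean value inequality gives $\max|f|=o(2^j)$, so the Cauchy integrals of $f$ over them tend to $0$ locally uniformly in $G$. Therefore, in $G\cap\{|z|<3/4\}$, the function $f$ is the sum of $\sum f_k$ and its Cauchy integral over $|z|=3/4$. It follows that for $0<x\le1/2$
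\[
\frac1\pi\le K_G(x)\le C,\qquad\beta_G(x,1)\le C+C\sum_k\frac{8^{-k}}{(x-2^{-k})^2+16^{-k}}.
\]
The $k$-th summand has integral at most $\pi2^{-k}$, so $\gamma$ has finite Bergman length.

The function $(z-2^{-k})/(z-a_k)$ has norm at most $C2^k$. It vanishes at $2^{-k}$, and its derivative there has modulus $4^k$. Hence $\beta_G(2^{-k},1)\to\infty$. On the other hand, \eqref{leib} and \eqref{HS} give
\[
\|(M_z-x)P^1(x)\|=1/\beta_G(x,1).
\]
If $\gamma$ had finite $\tilde\beta_G$-length, the left-hand side would have a positive limit as $x\to0^+$, by \eqref{nonzero}. So this length is infinite, and Theorem \ref{constr} gives the required domain $\Omega\subset\C$.

For $n\ge2$ take $\Omega\times\Delta^{n-1}$. Its Bergman metric is the product metric, which is incomplete. Its Kobayashi--Fuks metric is the product of the complete metrics $\tilde T_\Omega+(n-1)T_\Omega$ and $(n+2)T_{\Delta^{n-1}}$.
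\end{proof}

\begin{proof}[Proof of Theorem \ref{notnec}]
Take the model $G=\Delta\setminus\{0\}$, $\Phi(z)=z$, $\gamma(t)=e^{it}/(2t)$. The curve has infinite Euclidean length. So both metrics are complete on the domain $\Omega$ constructed in Theorem \ref{constr}.

Fix $j\in\{0,1\}$ and let $\Lambda_tf=f^{(j)}(\gamma(t))$. Functions in $\lh(G_m)$ extend holomorphically across $0$, so $\Lambda_t$ converges in $\lh(G_m)'$ to $\Lambda_\infty:f\mapsto f^{(j)}(0)$. By \eqref{ongamma} the family $\Lambda_t$ is bounded in $\lh(\Omega)'$, and by \eqref{dense} it has a weak limit $\Lambda$ there. For every $m$, \eqref{ongamma} gives
\[
\limsup_{t\to\infty}\|\Lambda_t\|_\Omega\le\exp(2^{-m})\|\Lambda_\infty\|_{G_m}\le\exp(2^{-m})\|\Lambda\|_\Omega .
\]
Hence $\Lambda_t\to\Lambda$ in norm.

Both metrics are complete on $\Omega\times\Delta^{n-1}$. The functionals of evaluation and of first order differentiation at $(\gamma(t),0)$ are tensor products of the functionals above with fixed ones, so they converge in norm. Testing on $1,z_1,\dots,z_n$ shows that the limits are linearly independent. Thus $P^1(\gamma(t),0)$ converges in norm, and \eqref{Q1} shows that \eqref{D} fails at the origin.
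\end{proof}

One case is left open: does Bergman completeness imply the completeness of $\tilde T$ for \emph{bounded} domains in $\C^2$? By Theorem \ref{crit}, a counterexample must have a boundary point with $\dim E_p\ge3$. On our two-dimensional example the map $(h,xh)$ is bounded, locally biholomorphic and at most two-to-one. So the implication already fails for bounded Riemann domains over $\C^2$ with at most two sheets.

\end{document}
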